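\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:\/} }{\hfill$\Box$\vskip 0.08in}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\overline{H}_3}

\begin{document}
\begin{center}
{\LARGE Burnside classes of links\\[4pt] and the rigidity of rational moves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{15pt}

\centerline{Abstract}

{\footnotesize D\k{a}bkowski and Przytycki exhibited links which rational
$\frac pq$-moves cannot trivialize. We prove that every link with a hyperbolic
double branched cover has this property for all large primes $p$, and that two
such links which are equivalent for infinitely many $p$ are isotopic. For each
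large $p$, the knots of determinant one fall into infinitely many classes. We
also construct a single knot which cannot be trivialized for any odd prime. For
every $p\geq5$ we separate links having the same Burnside group; in particular,
the knots $9_{40}$ and $9_{49}$ are not $(2,2)$-move equivalent. The main tool
is the image of the fundamental class of the double branched cover in the
homology of the Burnside group.\par}

\bigskip

Montesinos observed that replacing one rational tangle in a link by another
amounts to a Dehn surgery on the double branched cover. D\k{a}bkowski and
Przytycki \cite{DP1,DP2} combined this observation with Burnside's groups of
bounded exponent, and found for each odd prime $p$ a link which is not reducible
to a trivial link by $\frac pq$-moves. Miyazawa, Wada and Yasuhara \cite{MWY}
later showed that certain links of five and six components are obstructed for
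all odd primes at once. Gilmer \cite{Gil} studied the corresponding relation
between $3$-manifolds, which he called weak congruence.

The obstructions of \cite{DP1,DP2,MWY} lie in finite nilpotent quotients of the
Burnside group. They require nontrivial Fox colorings, and they do not see the
orientation of $S^3$. In this note we use the whole Burnside group, together
with a homology class and an involution which it carries. For large exponents
these data are enough to tell apart links with hyperbolic double covers.

\section{Open problems}\label{s1}

Links are unoriented and lie in the oriented sphere $S^3$. We write $M_L$ for
the double cover of $S^3$ branched along $L$, with the induced orientation. For
a group $G$, let $G^n$ be the subgroup generated by all $n$th powers. The $n$th
Burnside group of $L$ is $B_L(n)=\pi_1(M_L)/\pi_1(M_L)^n$. For the trivial link
of $r+1$ components it is the free Burnside group $B(r,n)$.

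\begin{definition}
A rational $\frac mq$-move replaces the $0$-tangle in a link by Conway's
$\frac mq$-tangle, where $\gcd(m,q)=1$. Two links are {\em $n$-equivalent} if
they are related by isotopies, by $\frac mq$-moves with $m$ divisible by $n$,
and by the inverses of such moves. Both $m$ and $q$ may vary from move to move.
\end{definition}

Thus $n$-equivalence implies $d$-equivalence for every divisor $d$ of $n$. A
$(2,2)$-move is a $\frac52$-move, so $(2,2)$-move equivalent links are
$5$-equivalent. The main theorem of \cite{DP2} (Theorem 2.1 there) says that the
closure of $(\sigma_1\sigma_2)^6$ cannot be trivialized by $\frac pq$-moves for
any prime $p\geq5$, and that the closure of
$(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$ cannot be trivialized by $3$-moves.
It leaves the following questions.

\begin{enumerate}
\item[(1)] Rigidity question.\\
Which links are $p$-equivalent to one another for infinitely many primes $p$?
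\item[(2)] Knots without colorings; compare \cite[Section 4]{DP2}.\\
Is every knot of determinant one $p$-equivalent to the trivial knot? If not, are
there only finitely many classes of such knots?
\item[(3)] D\k{a}bkowski-Ishiwata-Przytycki question, 2005 \cite{DIP1,DIP2}.\\
Are the knots $9_{40}$ and $9_{49}$, whose fifth Burnside groups agree,
$(2,2)$-move equivalent?
\item[(4)] One knot for all primes.\\
Is there a knot which is not $p$-equivalent to a trivial link for any odd prime
$p$?
\end{enumerate}

Section 2 answers (1) for links with hyperbolic double covers, and answers both
parts of (2) negatively for large $p$. Sections 3 and 4 answer (3) and (4). All
of these results use the following invariant. Homology has integer coefficients
unless others are shown.

\begin{definition}
For a group $B$, let $\bH(B)$ be the quotient of $H_3(B)$ by the sum of the
images of $H_3(C)$, where $C$ runs over the cyclic subgroups of $B$. The
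{\em $n$th Burnside class} $[L]_n\in\bH(B_L(n))$ is the image of the fundamental
class $[M_L]$ under the classifying map
$M_L\to K(B_L(n),1)$.\footnote{Pushing the fundamental class into group homology
is a familiar device. It underlies the invariants of Dijkgraaf and Witten
\cite{DW} and the work of Cochran, Gerges and Orr on surgery equivalence
\cite{CGO}. Gilmer's theorem that weak congruence modulo an odd number $n$
preserves the cohomology ring with $\Z_n$ coefficients \cite{Gil} is an abelian
predecessor of Theorem \ref{inv}.}
\end{definition}

The construction $\bH$ is functorial, and inner automorphisms act trivially on
it. Let $\tau_L$ be the covering involution of $M_L$. It induces an outer
automorphism of $B_L(n)$. The next theorem refines the invariance of $B_L(n)$
proved in \cite{DP2}.

\begin{theorem}\label{inv}
If $L$ and $L'$ are $n$-equivalent, then there is an isomorphism
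$\theta\colon B_L(n)\to B_{L'}(n)$ which takes $[L]_n$ to $[L']_n$ and
satisfies $\theta\circ(\tau_L)_*=(\tau_{L'})_*\circ\theta$ up to an inner
automorphism.
\end{theorem}

\begin{proof}
It suffices to consider one $\frac mq$-move with $n\mid m$. Let $Y$ be the part
of the double cover which lies over the outside of the ball supporting the move.
Then $M_L=Y\cup V$ and $M_{L'}=Y\cup V'$ for solid tori $V$ and $V'$. Their
meridians satisfy $\mu'=\mu^q\lambda^m$ for a suitable longitude $\lambda$. In
$\pi_1(Y)/\pi_1(Y)^n$ we have $\mu'=\mu^q$ with $q$ prime to $n$, so $\mu$ and
$\mu'$ generate the same subgroup. Hence $B_L(n)$ and $B_{L'}(n)$ are the same
quotient $B$ of $\pi_1(Y)$. This identification respects the involutions, since
they agree on $Y$.

The classifying map $Y\to K(B,1)$ extends over both $V$ and $V'$. The images of
$[M_L]$ and $[M_{L'}]$ differ by the image of the fundamental class of the
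closed manifold $V\cup(-V')$. This manifold has cyclic fundamental group, so
the difference vanishes in $\bH(B)$.
\end{proof}

\begin{remark}\label{sum}
If $L$ is trivial, then $\pi_1(M_L)$ is free and $[L]_n=0$. For knots $K$ and
$K'$ we have $M_{K\#K'}=M_K\#M_{K'}$. Collapsing the second summand gives a
retraction $B_{K\#K'}(n)\to B_K(n)$ which takes $[K\#K']_n$ to $[K]_n$.
\end{remark}

\section{Rigidity under rational moves}\label{s2}

We call $L$ {\em $\pi$-hyperbolic} if $M_L$ is a hyperbolic manifold. By the
orbifold theorem \cite{BLP} we may then assume that $\tau_L$ is an isometry. The
knots $8_{18}$ and $9_{49}$ are examples (see \cite{DIP1}). The {\em systole} of
a hyperbolic manifold is the length of its shortest closed geodesic.

We will need one more family of examples. Let $J_k$ be the closure of the
$3$-braid $(\sigma_1\sigma_2)^{6k}\sigma_1\sigma_2^{-1}$. The knot $J_0$ is
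trivial, and its braid axis lifts to the figure-eight knot. The braid
$(\sigma_1\sigma_2)^6$ lifts to a Dehn twist along the boundary of the fiber.
Therefore $M_{J_k}$ is obtained by $\pm\frac1k$-surgery on the figure-eight
knot. For $k\geq2$ this is a hyperbolic homology sphere \cite{Th}, so $J_k$ is a
$\pi$-hyperbolic knot of determinant one.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(1)] For every $\varepsilon>0$ there is a number $N(\varepsilon)$ with the
following property. If $L$ is $\pi$-hyperbolic, $M_L$ has systole at least
$\varepsilon$, and $n\geq N(\varepsilon)$ is odd, then $[L]_n$ has infinite
order. Moreover, $L$ is not $n$-equivalent to any link whose double branched
cover has zero simplicial volume. In particular, it is not $n$-equivalent to a
trivial, torus or algebraic link.
\item[(2)] There is a number $N_0$ such that, for every odd $n\geq N_0$, the
determinant one knots $J_2,\ J_2\#J_2,\ J_2\#J_2\#J_2,\dots$ lie in pairwise
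different $n$-equivalence classes. None of these classes contains a trivial
link.
\item[(3)] For any two $\pi$-hyperbolic links $L$ and $L'$ there is a number
$N(L,L')$ with the following property. If $L$ and $L'$ are $n$-equivalent for
one odd $n\geq N(L,L')$, then they are isotopic.
\end{enumerate}
\end{theorem}

Part (3) applies also to different links with the same double cover, and to a
chiral link and its mirror image. Such pairs have isomorphic Burnside groups for
every $n$.

The proof rests on the following computation.

\begin{lemma}\label{hom}
For $\varepsilon,R>0$ there is a number $N(\varepsilon,R)$ with the following
property. Let $M_1,\dots,M_m$, $m\geq1$, be closed oriented hyperbolic
$3$-manifolds of systole at least $\varepsilon$. Put
$G=\pi_1(M_1)*\dots*\pi_1(M_m)$, and let $n\geq N(\varepsilon,R)$ be odd. Then:
\begin{enumerate}
\item[(a)] the natural map $\Z^m=H_3(G)\to\bH(G/G^n)$ is an isomorphism;
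\item[(b)] distinct unoriented primitive closed geodesics of length at most $R$
in $M_1$ determine non-conjugate cyclic subgroups of $G/G^n$.
\end{enumerate}
\end{lemma}

We quote two results of geometric small cancellation theory. Let a group $G$ act
on a geodesic $\delta$-hyperbolic space $X$. The translation length of $g$ is
$\ell(g)=\inf_xd(x,gx)$, and its stable length is $\lim_j d(x,g^jx)/j$. Let
$r(G,X)$ be the infimum of the stable lengths of loxodromic elements. The
{\em overlap} of two axes is the diameter of the intersection of their
neighborhoods, of radius a fixed multiple of $\delta$. As in \cite{Cou}, let
$A(G,X)$ be the supremum of the overlaps of the axes of $g$ and $h$, over the
pairs with $\ell(g),\ell(h)\leq1000\delta$ which generate a non-elementary
subgroup. An element is {\em primitive} if it has infinite order and is not a
proper power.

The first result is \cite[Proposition 7.1]{Cou}, taken with $n_1=n$ and iterated
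from a rescaled copy of $X$, as in the proof of the main theorem of that
paper.\footnote{That $G/G^n$ is infinite for a non-cyclic torsion-free
hyperbolic group $G$ and large odd $n$ was first proved by Ol'shanskii. The
geometric approach is due to Delzant and Gromov \cite{DG}.}

\begin{theorem}[Delzant-Gromov, Coulon]\label{approx}
There are universal constants $\delta_1,A_1,r_1>0$ and a function
$n_0(\delta,A,r)$ with the following property. Let a non-cyclic torsion-free
group $G$ act properly and cocompactly on a proper geodesic $\delta$-hyperbolic
space $X$, with $A(G,X)\leq A$ and $r(G,X)\geq r>0$. For odd
$n\geq n_0(\delta,A,r)$, the group $G/G^n$ is the direct limit of a sequence of
epimorphisms $G=G_0\to G_1\to\cdots$ such that:
\begin{enumerate}
\item[(i)] every virtually cyclic subgroup of $G_k$ is cyclic, and $G_k$ acts
properly and cocompactly on a proper geodesic $\delta_1$-hyperbolic space $X_k$
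with $A(G_k,X_k)\leq A_1$ and $r(G_k,X_k)\geq r_1/\sqrt n$;
\item[(ii)] the kernel of $G_k\to G_{k+1}$ is generated by the elements $h^n$,
$h\in P_k$, where $P_k$ is the set of primitive $h\in G_k$ with
$\ell(h)\leq1000\delta_1$;
\item[(iii)] $X_0$ is $X$ with its metric multiplied by a factor of at most
$\delta_1/\delta$.
\end{enumerate}
\end{theorem}

Now let $G$ act on a geodesic $\eta$-hyperbolic space. By a {\em very rotating
family} we mean a $G$-invariant set $C$ of points, at mutual distances at least
$200\eta$, together with subgroups $G_c$, $c\in C$, subject to three conditions.
First, $G_c$ fixes $c$. Second, $G_{gc}=gG_cg^{-1}$. Third, if
$1\neq g\in G_c$, if $d(x,c)$ and $d(y,c)$ lie in $[20\eta,40\eta]$, and if
$d(gx,y)\leq15\eta$, then every geodesic from $x$ to $y$ passes through $c$. The
second result is \cite[Proposition 6.23 and Theorem 5.3]{DGO}.\footnote{Part (i)
is stated there for graphs. A geodesic space is equivariantly quasi-isometric,
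with universal constants, to the graph obtained by joining its points at
distance at most $\delta$ by edges of length $\delta$.}

\begin{theorem}[Dahmani-Guirardel-Osin]\label{rot}
\begin{enumerate}
\item[(i)] There is a universal $\kappa>0$ with the following property. Let $G$
act on a geodesic $\delta$-hyperbolic space, and let $\mathcal R$ be a
conjugation invariant family of cyclic subgroups whose generators have stable
length at least $T$. Suppose that $\delta\leq\kappa T$ and that the axes of
distinct members of $\mathcal R$ have overlap at most $\kappa T$. Then
$\mathcal R$ is the set of groups of a very rotating family for some action of
$G$ on a geodesic hyperbolic space.
\item[(ii)] For any very rotating family, the group
$N=\langle G_c:c\in C\rangle$ is the free product of the groups $G_c$, $c\in S$,
for some $S\subset C$. Every element of $N$ is loxodromic or lies in some $G_c$.
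\end{enumerate}
\end{theorem}

Step 2 below is a form of the Cohen-Lyndon property; see \cite{Sun} for deep
Dehn fillings. Its use in Step 3 follows Petrosyan and Sun \cite{PS}. We give
the argument because one exponent must work for all the groups $G_k$.

\begin{proof}[Proof of Lemma \ref{hom}]
{\it Step 1: uniform constants.} Assume $\varepsilon\leq1$. Join $M_i$ to
$M_{i+1}$ by a segment of length one for each $i<m$, and let $X$ be the
universal cover of the resulting space. It is a proper CAT$(-1)$ space on which
$G$ acts freely and cocompactly. We regard it as $\delta$-hyperbolic for some
$\delta\geq R$ which depends only on $R$. Every closed geodesic of $X/G$ has
length at least $\varepsilon$, so $r(G,X)\geq\varepsilon$. Orbits are
$\varepsilon$-separated, and at most two segments are attached to each $M_i$.
Hence the number of elements of $G$ which move a given point by at most $t$ is
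bounded by a number $\nu(t)$ depending only on $t$ and $\varepsilon$.

Suppose that $\ell(g),\ell(h)\leq1000\delta$ and that the axes of $g$ and $h$
have a long overlap, with midpoint $x$. There is $t=t(\varepsilon,\delta)$ such
that the commutator $[g^i,h]$ moves $x$ by at most $t$, as long as
$(i+1)1000\delta$ is less than a quarter of the overlap. If more than $\nu(t)$
values of $i\geq0$ are allowed, then two of these commutators coincide. In that
case $h$ commutes with a nonzero power of $g$, and $\langle g,h\rangle$ is
elementary. Thus $A(G,X)$ is bounded in terms of $\varepsilon$ and $R$, and
Theorem \ref{approx} applies with a threshold depending only on these numbers.

\smallskip
{\it Step 2: a free basis of the kernel.} Fix $k$ and let $N$ be the kernel of
$G_k\to G_{k+1}$. For $h\in P_k$, the element $h^n$ has stable length at least
$r_1\sqrt n$. Suppose that $h,h'\in P_k$ and
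$\langle h\rangle\neq\langle h'\rangle$. Since $h$ and $h'$ are primitive,
$\langle h,h'\rangle$ is not cyclic, and so it is non-elementary. The overlap of
the axes of $h^n$ and $h'^n$ is therefore at most $A_1$ plus a universal
multiple of $\delta_1$. Once $n$ exceeds a universal bound, Theorem
\ref{rot}(i) shows that the groups $\langle h^n\rangle$, $h\in P_k$, form a very
rotating family. We denote them by $N_c$, $c\in C$.

A nontrivial $g\in N_c$ fixes no other point $c'\in C$. Otherwise the point $x$
at distance $30\eta$ from $c$ on a geodesic to $c'$ would satisfy
$d(gx,x)\leq15\eta$, and the constant geodesic at $x$ would pass through $c$.
Together with Theorem \ref{rot}(ii), this shows that the stabilizer of $c$ in
$N$ is $N_c$. It also shows that, if $N_c=\langle h^n\rangle$, then the
stabilizer of $c$ in $G_k$ is the normalizer of $\langle h^n\rangle$. This
normalizer is virtually cyclic, hence equal to $\langle h\rangle$. In
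particular $N\cap\langle h\rangle=\langle h^n\rangle$.

Write $N$ as the free product of the groups $N_c$, $c\in S$. We claim that $S$
meets each $N$-orbit in $C$ exactly once. It does so at most once, because
distinct free factors are not conjugate. Suppose that an orbit $O$ misses $S$.
For each $c\in O$, replace $N_c$ by its subgroup $N'_c$ of index two. The result
is a very rotating family for the action of $N$, and it still generates $N$. The
preceding paragraph, applied to the new family, shows that the stabilizer in $N$
of $c\in O$ is $N'_c$. This is impossible, since $N_c$ fixes $c$.

\smallskip
{\it Step 3: homology.} Let $\langle h_1\rangle,\dots,\langle h_s\rangle$
represent the conjugacy classes of the subgroups $\langle h\rangle$, $h\in P_k$.
Form a space $Z$ from $K(G_k,1)$ by attaching, along each loop $h_i$, the
mapping cylinder of a map $S^1\to K(\Z_n,1)$ which is onto on fundamental
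groups. Then $\pi_1(Z)=G_{k+1}$, and each $\Z_n$ injects into this group. So the
universal cover of $Z$ consists of $K(N,1)$ with one contractible space attached
along a circle for each double coset in $N\backslash G_k/\langle h_i\rangle$,
$1\leq i\leq s$. These double cosets correspond to the $N$-orbits in $C$. By
Step 2, the circles represent a free basis of $N$, up to conjugation of its
members. The universal cover is therefore contractible, and $Z=K(G_{k+1},1)$.

Since $H_2(S^1)=H_3(S^1)=0$, the Mayer-Vietoris sequence gives
\[
H_3(G_{k+1})=H_3(G_k)\oplus\bigoplus_{i=1}^s
H_3\bigl(\langle h_i\rangle/\langle h_i^n\rangle\bigr).
\]
Homology commutes with direct limits, so
\[
H_3(G/G^n)=H_3(G)\oplus\bigoplus\Z_n .
\]
There is one summand $\Z_n$ for each $k$ and each conjugacy class of subgroups
$\langle h\rangle$ with $h\in P_k$. Because this summand survives, the image of
$h$ in $G/G^n$ has order $n$, and the summand is the image of the third homology
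of the cyclic group which it generates. Conversely, every cyclic subgroup of
$G/G^n$ is finite, so its third homology maps to torsion. As $H_3(G)=\Z^m$ is
torsion-free, (a) follows.

By Theorem \ref{approx}(iii), two geodesics as in (b) give non-conjugate
subgroups $\langle h\rangle$ and $\langle h'\rangle$ of $G$ with $h,h'\in P_0$.
They correspond to different summands of $H_3(G/G^n)$. Conjugate subgroups have
the same image in homology, so (b) follows.
\end{proof}

For part (3) of Theorem \ref{main} we also need to lift isomorphisms. A {\em
root splitting} of a group is a nontrivial amalgam $A*_CD$ in which $D$ is
abelian and $C$ has finite index in $D$. The next statement is contained in the
theorems on the isomorphism problem and on automorphism groups in the
introduction of \cite{CS}.

\begin{theorem}[Coulon-Sela]\label{cs}
Let $\Gamma$ and $\Gamma'$ be non-elementary, torsion-free, freely
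indecomposable hyperbolic groups without root splittings. For all sufficiently
large odd $n$:
\begin{enumerate}
\item[(i)] if $\Gamma/\Gamma^n\cong\Gamma'/\Gamma'^n$, then
$\Gamma\cong\Gamma'$;
\item[(ii)] the map $\mathrm{Aut}(\Gamma)\to\mathrm{Aut}(\Gamma/\Gamma^n)$ is
onto.
\end{enumerate}
\end{theorem}

Part (i), the invariance of $B_L(n)$ and Mostow rigidity already recover the
unoriented manifold $M_L$. Lemma \ref{hom} supplies its orientation and its
involution, and with them the link.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put $N(\varepsilon)=N(\varepsilon,1)$. By Lemma \ref{hom}(a), $[L]_n$
generates $\bH(B_L(n))\cong\Z$. Suppose that $L$ is $n$-equivalent to $L'$ and
that $M_{L'}$ has zero simplicial volume. Theorem \ref{inv} gives a homomorphism
$\pi_1(M_{L'})\to B_L(n)$ which takes $[M_{L'}]$ to $[L]_n$. Since
$\pi_1(M_{L'})$ is finitely presented, this homomorphism lifts to one of the
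hyperbolic groups $G_k$ of Theorem \ref{approx}. Every class in $H^3(G_k;\R)$ is
bounded, by Mineyev's theorem \cite{Min}, and so it vanishes on the image of
$[M_{L'}]$. This image is therefore a torsion element of $H_3(G_k)$. Hence
$[L]_n$ is torsion, a contradiction.

(2) Let $\varepsilon$ be the systole of $M_{J_2}$, and put
$N_0=N(\varepsilon)$. If $K$ is the sum of $m$ copies of $J_2$, then
$\bH(B_K(n))\cong\Z^m$ by Lemma \ref{hom}(a). So the $n$-equivalence class of
$K$ determines $m$. By Remark \ref{sum} we have $[K]_n\neq0$, and the class
contains no trivial link.

(3) Put $\Gamma=\pi_1(M_L)$ and $\Gamma'=\pi_1(M_{L'})$. Their abelian subgroups
are cyclic. Their subgroups of infinite index have $H_3=0$, being fundamental
groups of open aspherical $3$-manifolds. By the Mayer-Vietoris sequence, neither
group is a nontrivial amalgam over a trivial or cyclic subgroup. Thus Theorem
\ref{cs} applies to them.

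We next choose $R$. Minasyan and Osin \cite{MO} proved that an automorphism of a
non-elementary torsion-free hyperbolic group is inner if, for each element $g$,
some nonzero power of $g$ is conjugate to a nonzero power of its image. An
isometry of $M_L$ which preserves every unoriented closed geodesic therefore
induces an inner automorphism, and so is the identity. The isometry group of
$M_L$ is finite. Hence there is $R$ such that every isometry other than the
identity moves some unoriented primitive closed geodesic of length at most $R$
to a different one. Let $\varepsilon$ be the smaller of the two systoles. Take
$N(L,L')$ larger than $N(\varepsilon,R)$ and than the threshold in Theorem
\ref{cs}.

Suppose that $L$ and $L'$ are $n$-equivalent for an odd $n\geq N(L,L')$, and let
$\theta$ be given by Theorem \ref{inv}. By Theorem \ref{cs}(i) there is an
isomorphism $\Gamma\to\Gamma'$. By Theorem \ref{cs}(ii) we may correct it by an
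automorphism of $\Gamma$ so that it induces $\theta$. By Mostow rigidity it is
realized by an isometry $F\colon M_L\to M_{L'}$. Now
\[
[L']_n=\theta_*[L]_n=\deg(F)\,[L']_n ,
\]
and $[L']_n$ has infinite order. So $F$ preserves orientation.

The isometry $\alpha=\tau_L^{-1}F^{-1}\tau_{L'}F$ of $M_L$ induces an inner
automorphism of $B_L(n)$, again by Theorem \ref{inv}. By Lemma \ref{hom}(b), it
preserves every unoriented primitive closed geodesic of length at most $R$.
Hence $\alpha$ is the identity, that is, $F\tau_L=\tau_{L'}F$. So $F$ descends
to an orientation preserving homeomorphism $(S^3,L)\to(S^3,L')$, and the two
links are isotopic.
\end{proof}

\section{The D\k{a}bkowski-Ishiwata-Przytycki question on $(2,2)$-moves}

The Burnside class is also useful for small primes, where finite quotients
suffice. For $k\in\Z$, let $T_k$ be the closure of the $3$-braid
$(\sigma_1\sigma_2)^{6k}$. The link $T_1$ is the example of
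\cite[Theorem 2.1(1)]{DP2}.

\begin{theorem}\label{leg}
Let $p\geq5$ be a prime. If $T_k$ and $T_l$ are $p$-equivalent, then the
Legendre symbols $\left(\frac kp\right)$ and $\left(\frac lp\right)$ are equal.
If $p\nmid k$, then $[T_k]_p\neq0$, so $T_k$ is not $p$-equivalent to a trivial
link.
\end{theorem}

The obstruction is one cohomology class of a group of order $p^3$. For $k\geq1$,
the manifold $M_{T_k}$ is the Brieskorn manifold $\Sigma(2,3,6k)$, the link of
the singularity $z_1^2+z_2^3+z_3^{6k}=0$. For $k=1$ it is a circle bundle over
the torus with Euler number $\pm1$ \cite{Mil}. This manifold is aspherical, and
its fundamental group $\Lambda$ is the free nilpotent group of class two on two
generators.

Let $E=\Z_p^3\rtimes\Z_p$, where a generator of $\Z_p$ acts by a unipotent
Jordan block of size three. The group $E$ has two generators and class three. It
has exponent $p$, because it embeds in the group of unitriangular $4\times4$
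matrices over $\Z_p$ and $p\geq5$. Put $H=E/\gamma_3E$, and let
$e\in H^2(H;\Z_p)$ be the class of the central extension $\Z_p\to E\to H$. Since
$E$ has exponent $p$, the extension splits over every cyclic subgroup of $H$. So
$e$ vanishes on all of these subgroups.

Fix an epimorphism $\rho\colon\Lambda\to H$. A lift $\Lambda\to E$ of $\rho$
would be onto the abelianization of the nilpotent group $E$, hence onto $E$.
This is impossible, as $\Lambda$ has class two. Thus $\rho^*e\neq0$. The map
$\rho^*$ is an isomorphism on $H^1(\,\cdot\,;\Z_p)$. By Poincar\'e duality there
is $b\in H^1(H;\Z_p)$ such that $u=e\cup b$ satisfies
$\langle\rho^*u,[M_{T_1}]\rangle=1$. For any link $L$, put
\[
S(L)=\bigl\{\langle\varphi^*u,[M_L]\rangle:\
\varphi\in\mathrm{Hom}(\pi_1(M_L),H)\bigr\}\subset\Z_p .
\]
Each $\varphi$ factors through $B_L(p)$, and $u$ defines a homomorphism
$\bH(H)\to\Z_p$. By Theorem \ref{inv}, the set $S(L)$ is an invariant of
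$p$-equivalence. It equals $\{0\}$ when $[L]_p=0$. Theorem \ref{leg} therefore
follows from the next lemma.

\begin{lemma}
$S(T_k)=\{kd^2:d\in\Z_p\}$.
\end{lemma}

\begin{proof}
Let $k=1$. Since $\Lambda$ is free of class two, every homomorphism
$\Lambda\to H$ has the form $\rho\psi$ for an endomorphism $\psi$ of $\Lambda$.
Let $d$ be the determinant of $\psi$ on $\Lambda/[\Lambda,\Lambda]=\Z^2$; every
integer occurs in this way. Then $\psi$ acts as multiplication by $d$ both on
$H_2(\Z^2)$ and on $[\Lambda,\Lambda]\cong\Z$. So it acts as multiplication by
$d^2$ on $H_3(\Lambda)=H_2(\Z^2)\otimes[\Lambda,\Lambda]$. This proves the case
$k=1$.

For $k>1$, the substitution $z_3\mapsto z_3^k$ gives a cyclic branched covering
$f\colon M_{T_k}\to M_{T_1}$ of degree $k$. A branch point has a single
preimage, so $f$ does not factor through a nontrivial unbranched covering. Hence
$f_*$ maps $\pi_1(M_{T_k})$ onto $\Lambda$. As $T_k$ is a closed $3$-braid,
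$\pi_1(M_{T_k})$ has two generators $g_1,g_2$. Their images generate the Hopfian
group $\Lambda$, so they generate it freely as a group of class two. Given
$\varphi\colon\pi_1(M_{T_k})\to H$, we can therefore define
$\varphi'\colon\Lambda\to H$ by $\varphi'(f_*g_i)=\varphi(g_i)$, and then
$\varphi=\varphi'f_*$. It follows that $S(T_k)=k\,S(T_1)$.

Finally, $T_0$ is trivial and $T_{-k}$ is the mirror image of $T_k$. Taking the
mirror image reverses the orientation of the double cover and changes the sign
of $S$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(1)] The knot $9_{40}$ is not $(2,2)$-move equivalent to $9_{49}$ or to
the mirror image of $9_{49}$.
\item[(2)] Up to $(2,2)$-moves and mirror images, the closed $3$-braids which
are not reducible to trivial links form exactly two classes.
\item[(3)] For a prime $p\geq7$ with $p\equiv3\pmod4$, the link $T_1$ is not
$p$-equivalent to its mirror image.
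\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 2.2 and Proposition 2.7]{DIP1}, every closed $3$-braid is
$(2,2)$-move equivalent to a trivial link or to one of $T_1,T_2,T_3,T_4$. These
four links are in turn equivalent to $\bar9_{49}$, $9_{40}$, $\bar9_{40}$ and
$9_{49}$, where the bar denotes the mirror image. The nonzero squares modulo $5$
are $1$ and $4$, which gives (1) and (2). For (3), note that $-1$ is not a
square modulo $p$.
\end{proof}

\section{One knot for all odd primes}

A knot has nonzero determinant, so it has nontrivial $p$-colorings for only
finitely many primes $p$. For the other primes its Burnside group has no
nontrivial finite quotient \cite[Theorem 4.1]{DP2}. The method of \cite{MWY}
therefore cannot produce a knot which is obstructed for all odd primes.

\begin{theorem}\label{one}
There is a knot which is not $n$-equivalent to a trivial link for any positive
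integer $n$ that does not divide $2^{12}$.
\end{theorem}

For powers of two we use the following lemma. Its proof adapts the construction
of Gonz\'alez-Acu\~na and Johnson \cite{GA,Jo}, which realizes finitely
generated groups of weight one as quotients of knot groups.

\begin{lemma}\label{rib}
Let $n$ be a prime power such that $B(2,n)$ is infinite. Then there is a ribbon
knot $K$ with Alexander polynomial one such that $B_K(n)$ is infinite. This knot
is not $n$-equivalent to a trivial link.
\end{lemma}

\begin{proof}
Let $P$ be the intersection of the subgroups of finite index in $B(2,n)$. By
Zelmanov's solution of the restricted Burnside problem \cite{Ze}, $P$ has finite
index. So $P$ is finitely generated and infinite, and has no nontrivial finite
quotient. In particular it is perfect. Let $W=(P\times P)\rtimes\langle
t\rangle$, where $t$ has order two and interchanges the factors. Killing $t$
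identifies two commuting copies of a perfect group, so $t$ normally generates
$W$. Hence $W$ is generated by $t$ and finitely many conjugates $g_i^{-1}tg_i$,
where $g_i\in P\times P$ and $1\leq i\leq s$.

Map the free group on $a_0,\dots,a_s$ onto $W$ by $a_0\mapsto t$ and
$a_i\mapsto g_i^{-1}tg_i$. The subgroup $F_0$ of words of total exponent zero
maps onto $P\times P$. Since this group is perfect, we can choose
$w_i\in[F_0,F_0]$ which maps to $g_i$. Then $W$ is a quotient of
\[
D=\langle a_0,\dots,a_s\mid a_i=w_i^{-1}a_0w_i,\ 1\leq i\leq s\rangle .
\]
Take a trivial link with meridians $a_0,\dots,a_s$. For each $i\geq1$, join
component $0$ to component $i$ by a band which follows $w_i$. The result is a
knot $K$ bounding a ribbon disk with group $D$, and the group of $K$ maps onto
$D$ with a meridian going to $a_0$. The Fox derivatives of the $w_i$ vanish when
all the generators are identified, so the disk has Alexander polynomial one. By
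the Fox-Milnor formula, so does $K$.

The subgroup of index two in the knot group maps onto $P\times P$, and the
squares of meridians map to $1$. Hence $B_K(n)$ maps onto $P\times P$. Thus
$B_K(n)$ is infinite, and it is perfect because $K$ has determinant one. No
group $B(r,n)$ has both properties.
\end{proof}

The lemma applies to $n=2^{13}$ by Lys\"enok's theorem \cite{Ly}. It also
applies to every prime $p\geq557$ by \cite{ART}. This gives an explicit range in
which the first part of Problem (2) has a negative answer.

\begin{proof}[Proof of Theorem \ref{one}]
Let $N_0$ be the number chosen in the proof of Theorem \ref{main}(2), and let
$Q$ be the product of the odd primes smaller than $N_0$. Let $K_1$ and $K_2$ be
the closures of
\[
(\sigma_1\sigma_2)^6\sigma_1^Q\sigma_2^Q\qquad\text{and}\qquad
(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}\sigma_1^3\sigma_2^3\sigma_3^3\sigma_4^3 .
\]
Both are knots. Let $K_3$ be given by Lemma \ref{rib} for $n=2^{13}$, and put
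$K=J_2\#K_1\#K_2\#K_3$. An integer which does not divide $2^{12}$ is divisible
by an odd prime or by $2^{13}$. So it suffices to treat these exponents. We use
Remark \ref{sum} in each case.

For a prime $p\geq\max(N_0,5)$ we have $[J_2]_p\neq0$, and so $[K]_p\neq0$. For
$5\leq p<N_0$, the knot $K_1$ is $p$-equivalent to $T_1$. Then $[K_1]_p\neq0$ by
Theorem \ref{leg}, and again $[K]_p\neq0$.

Let $p=3$. The knot $K_2$ is $3$-move equivalent to the closure of
$(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$. By \cite{DP1}, the group
$B=B_{K_2}(3)$ is a proper quotient of the finite $3$-group $B(4,3)$, with the
same abelianization. If $K$ were $3$-equivalent to a trivial link, then $B$
would be a retract of some $B(r,3)$. Lifting the retraction to $B(4,3)$ and
restricting it to $B$ would give a section of $B(4,3)\to B$. This section would
be onto the abelianization of $B(4,3)$, hence onto $B(4,3)$. That contradicts
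$|B|<|B(4,3)|$.

Let $n=2^{13}$. The group $B_K(n)$ is perfect, since the determinant of a knot
is odd. It is nontrivial, since it retracts onto $B_{K_3}(n)$. So it is not a
free Burnside group.
\end{proof}

\section{Limitations of the Burnside class}

We have not computed the thresholds in Theorem \ref{main}, and that theorem says
nothing about small primes. The threshold for $[L]_n$ to have infinite order
cannot be made independent of $L$. Indeed, in $\pi_1(M_{J_n})$ the meridian of
the figure-eight knot is an $n$th power. Since it normally generates the group,
$B_{J_n}(n)$ is trivial, although $J_n$ is $\pi$-hyperbolic for $n\geq2$.

Some geometric hypothesis is needed in Theorem \ref{main}(3). Modulo a prime
$p$, every slope is congruent to an integer or to $\infty$. Consequently every
$2$-bridge link is $p$-equivalent to a trivial link.

Since $-1$ is a square modulo $5$, Theorem \ref{leg} does not decide whether
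$9_{40}$ and $9_{49}$ are $(2,2)$-move equivalent to their own mirror images.
This part of the question in \cite{DIP1} remains open.

Finally, $B_K(4)$ is trivial for every knot $K$ \cite[Theorem 4.1]{DP2}. The
Burnside class therefore gives no obstruction for the Nakanishi $4$-move
conjecture.

\section{Conclusion}

The failure of rational moves to unknot is a general feature of $\pi$-hyperbolic
links. For all sufficiently large primes $p$, no such link is $p$-equivalent to
a trivial link or to a given different $\pi$-hyperbolic link. For knots, the
question whether $n$-equivalence reduces every knot to a trivial link has a
positive answer for $n=1,2$. By Theorem \ref{one} it has a negative answer for
every other $n$, with the possible exception of the eleven values
$4,8,\dots,4096$.

\end{document}
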